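# A Short Proof of the Capacity Region of the Semi-Deterministic Cognitive Interference Channel

Claude

*Autonomous unpublished manuscript*

*Abstract*—In the semi-deterministic cognitive interference channel (C-IFC), one transmitter knows both messages and its own receiver observes a function of the two inputs. Rini, Tuninetti and Devroye found the capacity region of this channel by specializing general inner and outer bounds. We give a short, self-contained proof of their theorem, with no additional assumption on the channel. The code consists of a codebook for the primary user and a random labeling of the cognitive receiver's outputs. The cognitive transmitter resamples its input until the resulting output is labeled with its message. Two applications of Jensen's inequality then give an error bound with three terms, which yield the three inequalities of the capacity region. The proof uses no covering lemma, rate splitting, time sharing or Fourier–Motzkin elimination.

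## I. INTRODUCTION

The C-IFC [3] has two transmitter–receiver pairs, called *primary* and *cognitive*. The cognitive transmitter knows the primary message in advance, so it can both help the primary pair and adapt to the interference that pair creates. When the cognitive receiver's output is a function of the inputs, the capacity region is known [1, Th. 1]. This paper gives a simpler proof of that theorem.

We use the fact that the cognitive transmitter can compute what its receiver will see. That receiver therefore needs no codebook: it can simply read a label attached to its output. The only question is how much the primary receiver suffers when the transmitter insists on a particular label, and one convexity estimate answers it.

### A. Past Work

The semi-deterministic broadcast channel was solved by Gel'fand and Pinsker [6] and by Marton [7]. Cao and Chen [5] solved the semi-deterministic C-IFC under extra conditions, which Rini, Tuninetti and Devroye [1], [2] removed.

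The proof in [1] rests on two earlier theorems: the outer bound of Wu, Vishwanath and Arapostathis [4] and the general inner bound of [2]. Even after specialization, the inner bound involves two jointly binned auxiliary codebooks, two covering conditions and two packing conditions. The two binning rates must then be eliminated. Lapidoth and Wang [8] write out an argument of this type for a related broadcast channel, using the multivariate covering, Markov and joint typicality lemmas.

One-shot methods shorten such arguments for the broadcast channel. Yassaee, Aref and Gohari [9] replace the covering lemma by stochastic coders and Jensen's inequality, keeping both auxiliary codebooks and both binning indices. Li and Anantharam [10] need only one binning index, and rely on Poisson processes and their matching lemma.

Our proof borrows several ideas.

- Applying Jensen's inequality to the normalizing constant of a randomized encoder is the method of [9], the closest work in technique.
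- Sampling an input conditioned on a hash value is Muramatsu's constrained random number generator [11]. It also underlies the random binning method of [12].
- Giving each message a list of auxiliary codewords is classical [6], [7], and our estimate for the primary decoder is the usual random-coding union argument [13].
- The converse is not new. It is the argument of [4], in the style of Körner and Marton [7], with the sum identity written as a telescoping sum as in [14].

### B. Main Contributions

1) We give a direct achievability proof (Lemma 1) with one codebook, one labeling and one free integer. The cognitive user has no auxiliary codebook and no binning rate. A single explicit choice of the integer reaches any given point of the region.
2) We include the converse and the closedness of the region, so that no coding theorem or outer bound is quoted. Apart from basic properties of entropy, the tools are the inequalities of Fano and Jensen, the weak law of large numbers and Carathéodory's theorem.

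The Gaussian gap results of [1] are separate statements and are not treated here.

### C. Paper Organization

Section II fixes the model. Section III proves the capacity theorem and deduces the fully deterministic case. Section IV concludes.

## II. CHANNEL MODEL

### A. General memoryless cognitive interference channel

The channel has finite alphabets $\mathcal X_1,\mathcal X_2,\mathcal Y_1,\mathcal Y_2$ and a memoryless law $P_{Y_1Y_2|X_1X_2}$. The messages $W_1$ and $W_2$ are independent and uniform on $[1:M_1]$ and $[1:M_2]$. A code of length $N$ consists of encoders $X_1^N(W_1,W_2)$ and $X_2^N(W_2)$ and decoders $\hat W_j(Y_j^N)$, $j=1,2$. Its error probability is
$$P_e=\Pr[(\hat W_1,\hat W_2)\ne(W_1,W_2)].$$

A pair $(R_1,R_2)\in\mathbb R_+^2$ is achievable if some sequence of codes has $P_e\to0$ and $\liminf_N \frac1N\log M_j\ge R_j$ for $j=1,2$. The capacity region is the closure of the set of achievable pairs. Logarithms are in base two.

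### B. Semi-deterministic C-IFC

Throughout,
$$Y_1=f_1(X_1,X_2) \tag{1}$$
for a fixed function $f_1$, while $P_{Y_2|X_1X_2}$ is arbitrary. A distribution $P_{UX_1X_2}$ is always extended to the outputs through the channel, so that $U-(X_1,X_2)-(Y_1,Y_2)$ is a Markov chain.

## III. CAPACITY FOR THE SEMI-DETERMINISTIC C-IFC

**Theorem 1** ([1, Th. 1])**.** *Under (1), the capacity region is the set $\mathcal R$ of pairs $(R_1,R_2)\in\mathbb R_+^2$ that satisfy*
$$R_1\le H(Y_1|X_2), \tag{2a}$$
$$R_2\le I(U,X_2;Y_2), \tag{2b}$$
$$R_1+R_2\le I(U,X_2;Y_2)+H(Y_1|U,X_2) \tag{2c}$$
*for some $P_{UX_1X_2}$. It is enough to take $|\mathcal U|\le|\mathcal X_1|+2$.*

*Proof:*

*Converse:* Given a code, put
$$a=\tfrac1N H(Y_1^N|W_2),\qquad b=\tfrac1N I(W_2;Y_2^N).$$
Since $I(W_1;Y_1^N)\le I(W_1;Y_1^N|W_2)\le Na$, Fano's inequality gives
$$(1-P_e)\log M_1\le Na+1,\qquad (1-P_e)\log M_2\le Nb+1.$$
Decreasing a coordinate within $\mathbb R_+^2$ preserves membership in $\mathcal R$. It therefore suffices to show that $(a,b)\in\mathcal R$ and that $\mathcal R$ is closed.

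Let $U_i=(W_2,Y_2^{i-1},Y_{1,i+1}^N)$, and let $T$ be uniform on $[1:N]$ and independent of everything else. Set $U=(T,U_T)$, $X_j=X_{j,T}$ and $Y_j=Y_{j,T}$. By (1), the tuple $(T,W_1,W_2,Y_2^{T-1})$ determines $(U,X_1,X_2)$. Given this tuple, $Y_2$ has law $P_{Y_2|X_1X_2}$, so the required Markov chain holds. Also, $U$ determines $X_2$.

The chain rule and the fact that conditioning does not increase entropy give
$$H(Y_1^N|W_2)\le NH(Y_1|X_2),\qquad H(Y_2^N)\le NH(Y_2),\qquad H(Y_2^N|W_2)\ge NH(Y_2|U).$$
Thus $(a,b)$ satisfies (2a) and (2b). For the sum, let $\phi_i=H(Y_2^i,Y_{1,i+1}^N|W_2)$. The chain rule gives $\phi_{i-1}-\phi_i=H(Y_{1,i}|U_i)-H(Y_{2,i}|U_i)$. Summing over $i$,
$$N(a+b)=H(Y_2^N)+\phi_0-\phi_N\le N\big[H(Y_2)+H(Y_1|U)-H(Y_2|U)\big],$$
which is (2c).

To see that $\mathcal R$ is closed, fix $P_{UX_1X_2}$ and a value $x_2$ of positive probability. As $u$ varies, the points
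$$\big(P_{X_1|U=u,X_2=x_2},\ H(Y_1|U=u,X_2=x_2),\ H(Y_2|U=u,X_2=x_2)\big)$$
lie in an affine space of dimension $|\mathcal X_1|+1$. By Carathéodory's theorem, their mean under $P_{U|X_2=x_2}$ is a convex combination of at most $|\mathcal X_1|+2$ of them. Use these weights as the new $P_{U|X_2=x_2}$, renaming the values of $U$ separately for each $x_2$. This preserves $P_{X_1X_2}$, $H(Y_1|U,X_2)$ and $H(Y_2|U,X_2)$, and hence all of (2). The union can thus be taken over a compact set of distributions, on which the bounds in (2) are continuous. So $\mathcal R$ is closed.

*Achievability:* Write $V=(U,X_2)$. We first treat a single channel use.

**Lemma 1.** *For every $P_{UX_1X_2}$ and all positive integers $M_1,M_2,L$, some code of length one has $P_e\le \mathrm E[\min\{1,\Lambda\}]$, where*
$$\Lambda=(M_1-1)P_{Y_1|X_2}(Y_1|X_2)+\frac{M_1-1}{L}P_{Y_1|V}(Y_1|V)+(M_2-1)L\,\frac{P_{Y_2}(Y_2)}{P_{Y_2|V}(Y_2|V)}. \tag{3}$$

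*Proof of Lemma 1.* **The code.** Independently for each $w\in[1:M_2]$, draw $X_2(w)\sim P_{X_2}$ and then draw $U(w,1),\dots,U(w,L)$ i.i.d. from $P_{U|X_2}(\cdot|X_2(w))$. The words $V(w,\ell)=(U(w,\ell),X_2(w))$ form the codebook. Independently of it, give the symbols $y\in\mathcal Y_1$ i.i.d. uniform labels $h(y)\in[1:M_1]$.

A *trial* for $w$ picks $J$ uniformly from $[1:L]$, draws $X_1\sim P_{X_1|V}(\cdot|V(w,J))$, and computes $Y_1=f_1(X_1,X_2(w))$. The messages $(w_1,w)$ are sent as follows.

- Transmitter 2 sends $X_2(w)$.
- Transmitter 1 repeats independent trials for $w$ until $h(Y_1)=w_1$, and sends the $X_1$ of that *accepted* trial. If acceptance is impossible, it sends a fixed symbol and we count an error.
- Receiver 1 outputs $h(Y_1)$.
- Receiver 2 outputs the index $w'$ of a pair $(w',\ell)$ that maximizes $P_{Y_2|V}(Y_2|V(w',\ell))$, breaking ties by a fixed rule.

The trials can be run in advance for all message pairs, so this is a random choice of a deterministic code. It suffices to bound the error probability averaged over that choice. We do so conditionally on $W_2=w$, for any fixed $w$.

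**Averaging over the labels.** Fix the codebook. The output $Y_1$ of one trial has law
$$Q(y)=\frac1L\sum_{\ell=1}^L P_{Y_1|V}(y|V(w,\ell)).$$
Consider an outcome $t=(j,x_1)$ of a trial, with probability $q(t)>0$ and output $y$. It can be accepted only when $W_1=h(y)$. For fixed $h$, the accepted trial therefore equals $t$ with probability
$$\frac{q(t)}{M_1\,Q(\{y':h(y')=h(y)\})}.$$
Each $y'\ne y$ has the same label as $y$ with probability $1/M_1$. Hence the denominator has mean $M_1Q(y)+1-Q(y)$ over $h$. By the convexity of $1/x$, averaging over $h$ gives
$$\Pr[\text{the accepted trial is }t]\ \ge\ \frac{q(t)}{1+(M_1-1)Q(y)}. \tag{4}$$

Receiver 1 is correct whenever a trial is accepted. Given the codebook and $t$, the decision of receiver 2 does not depend on $h$ or $W_1$. Multiply (4) by the probability that receiver 2 is correct, sum over $t$, and average over the codebook. This gives
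$$\Pr[\text{no error}]\ \ge\ \mathrm E\left[\frac{\mathbf 1\{\hat W_2=w\}}{1+A}\right],\qquad A=(M_1-1)Q(Y_1). \tag{5}$$
The expectation in (5) refers to a simpler experiment with no labels: draw the codebook, run *one* trial for $w$, and send its $X_1$ together with $X_2(w)$.

**Averaging over the codebook.** In that experiment put $V=V(w,J)$. Then $(V,X_1,Y_1,Y_2)$ has exactly the law in the statement of the lemma. Let
$$B=\sum_{w'\ne w}\sum_{\ell=1}^L\frac{P_{Y_2|V}(Y_2|V(w',\ell))}{P_{Y_2|V}(Y_2|V)}.$$
If $\hat W_2\ne w$, then $B\ge1$. Also, $1-\frac1{1+A}\le\min\{1,A\}$. So (5) implies
$$\Pr[\text{error}]\le \mathrm E[\min\{1,A+B\}]. \tag{6}$$

Condition on $G=(J,V,X_1,Y_2)$, which also determines $Y_1$. Each $U(w,\ell)$ with $\ell\ne J$ still has law $P_{U|X_2}(\cdot|X_2)$, and each $V(w',\ell)$ with $w'\ne w$ still has law $P_V$. Therefore
$$\mathrm E[Q(Y_1)\mid G]=\frac{L-1}{L}P_{Y_1|X_2}(Y_1|X_2)+\frac1LP_{Y_1|V}(Y_1|V),$$
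$$\mathrm E[B\mid G]=(M_2-1)L\,\frac{P_{Y_2}(Y_2)}{P_{Y_2|V}(Y_2|V)}.$$
Thus $\mathrm E[A+B\mid G]\le\Lambda$. Since $\min\{1,x\}$ is concave and nondecreasing, the right side of (6) is at most $\mathrm E[\min\{1,\Lambda\}]$. □

Now let $(R_1,R_2)$ satisfy (2) with $U$ finite. Put $I=I(V;Y_2)$ and fix $\delta>0$. Apply Lemma 1 to $N$ uses of the channel, with the i.i.d. distribution $P_{UX_1X_2}^{\otimes N}$ and
$$M_j=\big\lceil 2^{N(R_j-2\delta)}\big\rceil,\qquad L=\big\lceil 2^{N(I-R_2)}\big\rceil .$$
Then $M_j-1\le2^{N(R_j-2\delta)}$. By (2b) we have $I-R_2\ge0$, so $2^{N(I-R_2)}\le L\le2\cdot2^{N(I-R_2)}$.

By the weak law of large numbers, with probability tending to one,
$$P(Y_1^N|X_2^N)\le2^{-N(H(Y_1|X_2)-\delta)},\qquad P(Y_1^N|V^N)\le2^{-N(H(Y_1|V)-\delta)},\qquad \frac{P(Y_2^N)}{P(Y_2^N|V^N)}\le2^{-N(I-\delta)}.$$
On this event,
$$\Lambda\le2^{-N\delta}\Big(2^{N(R_1-H(Y_1|X_2))}+2^{N(R_1+R_2-I-H(Y_1|V))}+2\Big)\le4\cdot2^{-N\delta},$$
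where the last step uses (2a) and (2c). Hence $P_e\to0$, and the pair with coordinates $\max\{R_j-2\delta,0\}$ is achievable. Letting $\delta\to0$ completes the proof. ∎

The fully deterministic case follows without any further outer bound.

**Theorem 2** ([1, Th. 2])**.** *If (1) holds and also $Y_2=f_2(X_1,X_2)$, the capacity region is the union over $P_{X_1X_2}$ of the pairs in $\mathbb R_+^2$ with*
$$R_1\le H(Y_1|X_2),\qquad R_2\le H(Y_2),\qquad R_1+R_2\le H(Y_2)+H(Y_1|Y_2,X_2). \tag{7}$$

*Proof:* The choice $U=Y_2$ turns (2) into (7). For any other $U$, with $V=(U,X_2)$, we have $I(V;Y_2)\le H(Y_2)$ and
$$I(V;Y_2)+H(Y_1|V)\le I(V;Y_2)+H(Y_1,Y_2|V)=H(Y_2)+H(Y_1|Y_2,V)\le H(Y_2)+H(Y_1|Y_2,X_2).$$
So (2) implies (7). ∎

**Remark 1.** *Inequality (4) does the work of the mutual covering lemma and of the cognitive decoder's packing argument. It has the same form as the Poisson matching bound of [10]. Here it needs only the probability that two labels agree, because the cognitive receiver observes the labeled symbol exactly.*

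## IV. CONCLUSIONS

We have reproved the capacity theorem for the semi-deterministic C-IFC from first principles. Conditioning on the label of the cognitive output retains at least a fraction $1/(1+(M_1-1)Q(y))$ of the probability of each trial. After this estimate, what remains is a first-moment calculation for an ordinary random codebook. The primary decoder limits the list size $L$, and the two parts of the mean of $Q(Y_1)$ give the bound on $R_1$ and the bound on the sum rate.
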